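\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Symplectic representations and Bueckner's conjecture]{Phase retrieval for symplectic time-frequency representations and Bueckner's conjecture on Hermite signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radar ambiguity problem asks to what extent a signal is determined by the modulus of its ambiguity function. A conjecture going back to Bueckner (1967) states that a polynomial times a Gaussian is always determined, up to the obvious symmetries. Bonami, Garrig\'os and Jaming proved this for generic polynomials.

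We prove the conjecture for every polynomial. Regarding the ambiguity function as the image of a tensor product under a metaplectic operator, we let the two factors vary independently and obtain more: if a signal and a window are both polynomials times Gaussians, their spectrogram determines both of them among all pairs in $L^2(\R)$. The only exception is a pair of Gaussians of different shapes.

Finally, we show that the result extends to a metaplectic Wigner distribution $W_\cA$ exactly when $W_\cA$ is shift-invertible, and that a residual set of pairs in $L^2(\R)$ is determined by the spectrogram.
\end{abstract}

\maketitle

\section{Introduction}

The ambiguity function of a signal $f\in L^2(\R)$,
\[
Af(x,\xi)=\int_\R f\Big(t+\frac x2\Big)\overline{f\Big(t-\frac x2\Big)}e^{-2\pi it\xi}\,dt,
\]
describes the response of a radar receiver to a delay $x$ and a Doppler shift $\xi$. Since only $|Af|$ is observed, one wants to know the \emph{partners} of $f$, that is, the functions $h\in L^2(\R)$ with $|Ah|=|Af|$. The study of this question started with Wilcox \cite{W}. Let $\pi(u)$, $u\in\R^2$, denote the time-frequency shifts, and let $\cI f(t)=f(-t)$. Every $f$ has the \emph{trivial} partners
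\begin{equation}\label{triv1}
h=c\,\pi(u)f,\qquad h=c\,\pi(u)\cI f,\qquad |c|=1,
\end{equation}
and some signals have others, see \cite{dB,J,BGJ}.

The classical test case is that of the \emph{Hermite signals} $f(t)=p(t)e^{-\pi t^2}$, with $p$ a polynomial. It was considered by Bueckner \cite{B} and de Buda \cite{dB}, and the following conjecture goes back to \cite{B}; see the account in \cite{BGJ}.

\smallskip
\emph{A Hermite signal has only trivial partners.}
\smallskip

The closest earlier result is due to Bonami, Garrig\'os and Jaming \cite{BGJ}. They turned the question into an identity between polynomials in two variables, and settled it under a genericity condition that holds for almost all and for quasi-all $p$. As far as we know, the general case has remained open. In this paper we prove it (Corollary \ref{bueckner}).

Our point of view is taken from Cordero and Rodino \cite{CR}, who write time-frequency representations in the form
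\begin{equation}\label{WA}
W_\cA(f,g)=\mu(\cA)(f\otimes\bar g),
\end{equation}
with $\mu(\cA)$ the metaplectic operator of a $4\times4$ symplectic matrix $\cA$. They use \eqref{WA} to characterize modulation spaces. Both $Af$ and the short-time Fourier transform (STFT)
\[
V_gf(z)=\langle f,\pi(z)g\rangle,\qquad z\in\R^2,
\]
are of this type, and $|Af|=|V_ff|$. In these terms, the problem is to decide when two elementary tensors have metaplectic images of equal modulus. Nothing in this formulation requires the two factors to coincide. We therefore study the equation
\begin{equation}\label{partner}
|V_{g'}f'|=|V_gf|,
\end{equation}
in which the signal $f'$ \emph{and} the window $g'$ are unknown. This is the blind phase retrieval problem, treated for generic finite-dimensional signals in \cite{BEE}. It differs from the problems with a known window or transform, for which we refer to \cite{DGLT,FH,LOPT}. The trivial solutions of \eqref{partner} are
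\begin{equation}\label{triv2}
(f',g')=(c_1\pi(u)f,\,c_2\pi(u)g),\qquad (f',g')=(c_1\pi(u)\cI g,\,c_2\pi(u)\cI f),
\end{equation}
with $u\in\R^2$ and $|c_1c_2|=1$.

Suppose that $f$ and $g$ are polynomials times arbitrary complex Gaussians. Our main result, Theorem \ref{main}, states that \eqref{triv2} gives all the solutions of \eqref{partner} in $L^2(\R)\times L^2(\R)$, unless $f$ and $g$ are Gaussians of different shapes. In that case other solutions do exist. The choice $g=f$ yields the conjecture.

Symplectic covariance reduces the essential case to the standard Gaussian. There the metaplectic operator of the STFT acts on tensor products of polynomials as $e^{\partial_z\partial_w}$, and \eqref{partner} becomes a factorization problem (Theorem \ref{alg}). The passage to a polynomial identity and the comparison of its first coefficients follow \cite{BGJ}. The new point is to continue the expansion at $w=\infty$ to the fourth order. At that order a double pole forces an arithmetic relation between the degree and the multiplicity of each zero, see \eqref{arith}. This relation removes the need for genericity. The remaining configurations are excluded by a sum of residues that is both zero and positive.

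We then return to the general representations \eqref{WA}. The shift-invertibility condition introduced in \cite{CR} turns out to be exactly what is needed for uniqueness (Corollary \ref{meta}). Finally, a compactness argument gives uniqueness for a residual set of pairs in $L^2(\R)$ (Theorem \ref{generic}).

We work in one dimension, the setting of the conjecture. In higher dimensions the statement has to be changed, since $f_1\otimes\cI f_2$ is a partner of $f_1\otimes f_2$. We do not address that case.

\section{Time-frequency preliminaries}

\textbf{Notations.} We set $\hat f(\xi)=\int f(t)e^{-2\pi it\xi}dt$ and $\pi(x,\xi)f(t)=e^{2\pi i\xi t}f(t-x)$. We write $Wf$ for the Wigner distribution, and $f\propto g$ if $f$ is a non-zero constant multiple of $g$. For a polynomial $P$ we put
\[
P^*(w)=\overline{P(\bar w)},\qquad P^\sharp(w)=\overline{P(-\bar w)} .
\]
We use the standard identities \cite{F,G}
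\begin{gather}
\|V_gf\|_2=\|f\|_2\|g\|_2,\qquad |V_gf|^2=Wf*W(\cI g),\label{moyal}\\
\begin{aligned}
\int|V_gf(x,\xi)|^2d\xi&=\int|f(t)|^2|g(t-x)|^2dt,\\
\int|V_gf(x,\xi)|^2dx&=\int|\hat f(\eta)|^2|\hat g(\eta-\xi)|^2d\eta .
\end{aligned}\label{marg}
\end{gather}

\begin{definition}
Let $f,g\in L^2(\R)\setminus\{0\}$. A pair $(f',g')\in L^2(\R)\times L^2(\R)$ is a \textbf{partner} of $(f,g)$ if \eqref{partner} holds. It is a \textbf{trivial} partner if it has one of the forms \eqref{triv2}.
\end{definition}

The transformations in \eqref{triv2} form a group.

\subsection{Metaplectic operators}
For $S\in SL(2,\R)$, the metaplectic operator $\mu(S)$ commutes with $\cI$ and satisfies $\mu(S)\pi(u)\propto\pi(Su)\mu(S)$. Hence
\begin{equation}\label{cov}
|V_{\mu(S)g}\,\mu(S)f|=|V_gf|\circ S^{-1}.
\end{equation}
Applying $\mu(S)$ to all the functions thus preserves both partners and trivial partners.

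For a $4\times4$ symplectic matrix $\cA$, the intertwining relation reads
\begin{equation}\label{EA}
\mu(\cA)(\pi(u)\otimes I)\propto M_{F_\cA u}\,T_{E_\cA u}\,\mu(\cA),\qquad u\in\R^2 .
\end{equation}
Here $M$ and $T$ are modulation and translation on $\R^2$, and $E_\cA,F_\cA$ are $2\times2$ submatrices of $\cA$. Following \cite{CR}, $W_\cA$ is called \emph{shift-invertible} if $\det E_\cA\ne0$. Cordero and Giacchi \cite{CG} proved that in this case there is a metaplectic operator $\delta_\cA$ on $L^2(\R)$ such that
\begin{equation}\label{CG}
|W_\cA(f,g)(z)|=|\det E_\cA|^{-1/2}\,|V_{\delta_\cA g}f(E_\cA^{-1}z)|,\qquad f,g\in L^2(\R).
\end{equation}
We need \eqref{CG} only in Corollary \ref{meta}.

\subsection{Generalized Hermite signals}
Let $\gamma_\tau(t)=e^{i\pi\tau t^2}$ for $\operatorname{Im}\tau>0$. We denote by $\cH$ the set of non-zero functions in $L^2(\R)$ of the form $pe^q$, with $p,q$ complex polynomials and $\deg q\le2$. Each $f\in\cH$ can be written uniquely as
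\[
f=\pi(u)(p\gamma_\tau),\qquad p\text{ a polynomial}.
\]
We call $u$ the \emph{centre} and $\tau$ the \emph{shape} of $f$, and we say that $f$ is a Gaussian if $p$ is constant. The class $\cH$ and the class of Gaussians are invariant under the Fourier transform, dilations and multiplication by chirps, hence under all metaplectic operators.

One has $W\gamma_\tau(x,\xi)\propto\exp(-2\pi|\xi-\tau x|^2/\operatorname{Im}\tau)$. Let $\Sigma_\tau$ be the covariance matrix of this Gaussian. The map $\tau\mapsto\Sigma_\tau$ is injective, and $\det\Sigma_\tau$ does not depend on $\tau$. The operator $\mu(S)$ changes $\Sigma_\tau$ into $S\Sigma_\tau S^T$.

\begin{lemma}\label{struct}
Let $f=p\gamma_\tau$ and $g=q\gamma_\omega$ with $p,q$ non-zero polynomials. Then $V_gf=\Pi e^{\Phi}$, where:

(i) $\Phi$ is a complex quadratic form depending only on $\tau,\omega$, and $|e^\Phi|^2$ is a multiple of the centred Gaussian density with covariance $\Sigma_\tau+\Sigma_\omega$;

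(ii) $\Pi$ is a polynomial whose top homogeneous part is a non-zero multiple of $(\xi-\bar\omega x)^{\deg p}(\xi-\tau x)^{\deg q}$.
\end{lemma}
\begin{proof}
Put $t_0=(\xi-\bar\omega x)/(\tau-\bar\omega)$, so that $t_0-x=(\xi-\tau x)/(\tau-\bar\omega)$. Completing the square and shifting the contour gives
\[
V_gf(x,\xi)=e^{\Phi(x,\xi)}\int_\R p(t_0+s)\,q^*(t_0-x+s)\,e^{i\pi(\tau-\bar\omega)s^2}ds .
\]
This proves (ii) and the first part of (i). The second part is \eqref{moyal} for $p=q=1$.
\end{proof}

For the standard Gaussian $\varphi=2^{1/4}\gamma_i$ there is a more precise formula. For polynomials $P,R$ define
\begin{equation}\label{bracket}
[P,R](z,w)=e^{\partial_z\partial_w}(P\otimes R)=\sum_{k\ge0}\frac{P^{(k)}(z)R^{(k)}(w)}{k!}=R(w+\partial_z)P(z).
\end{equation}
Let $\mathsf a=\sqrt\pi\,t+\frac1{2\sqrt\pi}\partial_t$ be the annihilation operator. Every Hermite signal equals $P(\mathsf a^\dagger)\varphi$ for a unique polynomial $P$.

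\begin{lemma}\label{fock}
If $f=P_1(\mathsf a^\dagger)\varphi$ and $\cI g=P_2(\mathsf a^\dagger)\varphi$, then, with $z=\sqrt\pi(x-i\xi)$,
\[
|V_gf(x,\xi)|^2=e^{-|z|^2}\,[P_1,P_2^\sharp](z,-\bar z)\,[P_2,P_1^\sharp](z,-\bar z).
\]
\end{lemma}
\begin{proof}
We have $g=G(\mathsf a^\dagger)\varphi$ with $G(z)=P_2(-z)$, so $G^*=P_2^\sharp$. Up to a phase factor, $\pi(x,\xi)^*=e^{-|z|^2/2}e^{-\bar z\mathsf a^\dagger}e^{z\mathsf a}$. Moreover $e^{z\mathsf a}P(\mathsf a^\dagger)\varphi=P(\mathsf a^\dagger+z)\varphi$, and the functions $(\mathsf a^\dagger)^k\varphi/\sqrt{k!}$ are orthonormal. Hence, up to a phase factor,
\[
e^{|z|^2/2}\,V_gf=\langle e^{z\mathsf a}f,e^{-z\mathsf a}g\rangle=\sum_k\frac{P_1^{(k)}(z)\overline{G^{(k)}(-z)}}{k!}=[P_1,P_2^\sharp](z,-\bar z).
\]
Since $\overline{P^{(k)}(z)}=(-1)^k(P^\sharp)^{(k)}(-\bar z)$, the complex conjugate of the last expression is $[P_2,P_1^\sharp](z,-\bar z)$.
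\end{proof}

The next result is known for the ambiguity function, cf. \cite{B,dB,BGJ}. We give a proof for pairs.

\begin{proposition}\label{stay}
If $f,g\in\cH$ and $(f',g')$ is a partner of $(f,g)$, then $f',g'\in\cH$.
\end{proposition}
\begin{proof}
By \eqref{moyal}, $f'$ and $g'$ are non-zero. By Lemma \ref{struct}, $|V_{g'}f'|^2$ is a polynomial times a Gaussian. So \eqref{marg} gives, for some $\varepsilon>0$,
\[
\iint|f'(t)|^2|g'(s)|^2e^{\varepsilon(t-s)^2}dt\,ds<\infty ,
\]
and likewise for the Fourier transforms. By Fubini's theorem, $f',g'$ and their Fourier transforms stay in $L^2$ after multiplication by $e^{\varepsilon't^2}$, for a small $\varepsilon'>0$. In particular $f'$ and $g'$ are bounded on $\R$ and extend to entire functions of order at most $2$.

Choose $x\in\R$ with $V_{g'}f'(x,\cdot)\not\equiv0$, and put $\psi(t)=f'(t)\overline{g'(\bar t-x)}$. Then $\hat\psi=V_{g'}f'(x,\cdot)$ is also entire of order at most $2$. The entire function $\hat\psi(\xi)\overline{\hat\psi(\bar\xi)}$ is a non-zero polynomial times an exponential, because this holds for real $\xi$. Thus $\hat\psi$ has finitely many zeros, and Hadamard's theorem gives $\hat\psi\in\cH$. It follows that $\psi\in\cH$, so $f'$ and $g'$ have finitely many complex zeros. A second application of Hadamard's theorem concludes the proof.
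\end{proof}

\section{Unique factorization for products of two brackets}

The bracket \eqref{bracket} need not be irreducible. For example,
\[
[z^2-\tfrac12,\,w^2-\tfrac12]=(zw+\tfrac32)^2-\tfrac12(z-w)^2 .
\]
Nevertheless, the product in Lemma \ref{fock} determines its two factors.

\begin{theorem}\label{alg}
Let $P_1,P_2,Q_1,Q_2$ be non-zero polynomials such that
\begin{equation}\label{hyp}
[P_1,P_2^\sharp]\,[P_2,P_1^\sharp]\propto[Q_1,Q_2^\sharp]\,[Q_2,Q_1^\sharp].
\end{equation}
Then, after possibly exchanging $Q_1$ and $Q_2$, we have $Q_1\propto P_1$ and $Q_2\propto P_2$.
\end{theorem}

\begin{proof}
We may take $P_j,Q_j$ monic. Let $R_1,R_2,S_1,S_2$ be the monic multiples of $P_2^\sharp,P_1^\sharp,Q_2^\sharp,Q_1^\sharp$, in this order. For monic $P,R$, the leading term of $[P,R]$ is $P(z)w^{\deg R}$ as a polynomial in $w$, and $R(w)z^{\deg P}$ as a polynomial in $z$. Therefore
\begin{equation}\label{id}
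[P_1,R_1][P_2,R_2]=[Q_1,S_1][Q_2,S_2],\quad P_1P_2=Q_1Q_2,\quad R_1R_2=S_1S_2 .
\end{equation}
Define rational functions $h,v,\tilde v$ by
\[
\frac{P_1'}{P_1}=h+v,\quad\frac{P_2'}{P_2}=h-v,\qquad\frac{Q_1'}{Q_1}=h+\tilde v,\quad\frac{Q_2'}{Q_2}=h-\tilde v .
\]
A tilde will always refer to $Q_j,S_j$. The claim is equivalent to $\tilde v=\pm v$. We assume $\tilde v\ne\pm v$ and derive a contradiction. Expansions at $w=\infty$ are taken in the ring $\C(z)[[u]]$, where $u=1/w$.

\medskip
\emph{Step 1: the degrees.} Let $n_j=\deg P_j$, so that $\deg R_1=n_2$ and $\deg R_2=n_1$. We have
\[
\frac{[P,R]}{PR}=1+(\deg R)\frac{P'}P\,u+O(u^2).
\]
Hence \eqref{id} gives $(n_1-n_2)v=(\tilde n_1-\tilde n_2)\tilde v$. Since $v=\frac{n_1-n_2}{2z}+O(z^{-2})$ at infinity, it follows that $(n_1-n_2)^2=(\tilde n_1-\tilde n_2)^2$. If this number were non-zero, we would have $\tilde v=\pm v$. So all the polynomials have the same degree $n$, and $n\ge1$.

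A common translation of $P_j,Q_j$ translates $R_j,S_j$ as well and preserves \eqref{id}. We may thus assume that the zeros of $P_1P_2$ have sum zero. Let $s_k(R)$ be the sum of the $k$-th powers of the zeros of $R$, and write
\[
s_1(R_{1,2})=\pm n\sigma,\qquad s_2(R_{1,2})=s\pm d_2,\qquad s_3(R_1)-s_3(R_2)=2d_3 .
\]
By \eqref{id}, $\tilde s=s$. The zeros of $R_1$ are the points $-\bar a$ with $P_2(a)=0$. Hence the zeros of $P_1$ and $P_2$ have sums $n\bar\sigma$ and $-n\bar\sigma$, and
\begin{equation}\label{real}
v=n\bar\sigma\,z^{-2}+O(z^{-3}),\qquad\tilde v=n\bar{\tilde\sigma}\,z^{-2}+O(z^{-3}),\qquad z\to\infty .
\end{equation}

\emph{Step 2: expansion to the fourth order.} If $R$ is monic with zeros $r_1,\dots,r_n$, then by \eqref{bracket}
\[
\frac{[P,R]}{R}=\exp\Big(\sum_{k\ge1}t_k\partial_z^k\Big)P,\qquad t_k=\frac{(-1)^{k-1}}k\sum_{j}(w-r_j)^{-k}.
\]
Modulo $u^5$, and with $s_k=s_k(R)$,
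\begin{align*}
t_1&=nu+s_1u^2+s_2u^3+s_3u^4,& t_2&=-\tfrac12(nu^2+2s_1u^3+3s_2u^4),\\
t_3&=\tfrac13(nu^3+3s_1u^4),& t_4&=-\tfrac14nu^4 .
\end{align*}
The mean $t_*=\frac12(t_1(R_1)+t_1(R_2))$ depends only on $R_1R_2$. We divide the first identity in \eqref{id} by $R_1R_2$ and apply $e^{-t_*\partial_z}$, which is a ring automorphism of $\C(z)[[u]]$. This replaces $t_1(R_{1,2})$ by $\pm\theta$, where
\[
\theta=n\sigma u^2+d_2u^3+d_3u^4+O(u^5).
\]
Next we divide by $P_1P_2$ and take logarithms. Put $p=P_1'/P_1$ and $Y_k=P_1^{(k)}/P_1$, and note that $Y_2-p^2=p'$ and $Y_3-pY_2=Y_2'$. Modulo $u^5$, the first factor contributes
\[
\theta p+t_2Y_2+t_3Y_3+t_4Y_4+\tfrac12\theta^2p'+\theta t_2Y_2'+\tfrac12t_2^2(Y_4-Y_2^2).
\]
Its coefficients of $u^2,u^3,u^4$ are
\begin{align*}
k_2&=n\sigma p-\tfrac n2Y_2,\\
k_3&=d_2p-n\sigma Y_2+\tfrac n3Y_3,\\
k_4&=d_3p-\tfrac32(s+d_2)Y_2+n\big(\sigma Y_3-\tfrac14Y_4\big)+\tfrac{n^2}2\big(\sigma^2p'-\sigma Y_2'+\tfrac14(Y_4-Y_2^2)\big).
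\end{align*}
The contribution of the second factor is obtained by changing the signs of $v,\sigma,d_2,d_3$ simultaneously. Let $K_j$ be the part of $k_j$ that is even under this change. We conclude that $K_j=\tilde K_j$ for $j=2,3,4$.

To compute $K_j$, insert $p=h+v$ in
\[
Y_2=p'+p^2,\quad Y_3=p''+3pp'+p^3,\quad Y_4=p'''+4pp''+3p'^2+6p^2p'+p^4 .
\]
Omitting the terms without $v$, the parts that we need are
\[
\begin{array}{c|l|l}
&\text{even in }v&\text{odd in }v\\ \hline
Y_2&v^2&v'+2hv\\
Y_3&3vv'+3hv^2&v''+3(hv)'+3h^2v+v^3\\
Y_4&4vv''+3v'^2+6(hv^2)'+6h^2v^2+v^4&\\
Y_4-Y_2^2&4vv''+2v'^2+4(hv^2)'&
\end{array}
\]
Write $\equiv$ for equality up to terms that depend only on $n,s,h$, and set
\[
J=v^2-2\sigma v .
\]
Then $K_2\equiv-\frac n2J$ and $K_3\equiv d_2v+\frac n2J'+nhJ$. Therefore
\begin{equation}\label{J}
J=\tilde J,\qquad d_2v=\tilde d_2\tilde v .
\end{equation}

The functions $v,\tilde v$ are linearly independent. Otherwise, by symmetry, we may suppose $\tilde v=\kappa v$ with $v\ne0$. Then $J=\tilde J$ reads $(1-\kappa^2)v=2(\sigma-\kappa\tilde\sigma)$. As $v$ is not constant, $\kappa=\pm1$, which was excluded. In particular, $d_2=\tilde d_2=0$.

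Using $(v-\sigma)v''=\frac12J''-v'^2$ and $\sigma v^3-\frac14v^4=\sigma^2v^2-\frac14J^2$, we now find
\begin{align*}
K_4\equiv{}&d_3v-\tfrac32sv^2+n\Big(-\tfrac12J''+\tfrac14v'^2-\tfrac32(hJ)'-\tfrac32h^2J-\tfrac14J^2+\sigma^2v^2\Big)\\
&+n^2\Big(\tfrac14J''-\tfrac14v'^2+\tfrac12(hJ)'+\tfrac12\sigma^2h'\Big).
\end{align*}
Substitute $v^2=J+2\sigma v$ and recall that $J=\tilde J$. The equation $K_4=\tilde K_4$ becomes
\begin{equation}\label{four}
(\sigma^2-\tilde\sigma^2)\Big(\frac{n^2}2h'+nJ\Big)-\frac{n(n-1)}4\,(v'^2-\tilde v'^2)\in\C v+\C\tilde v .
\end{equation}

\emph{Step 3: the multiplicities.} Put
\[
b=\frac{v+\tilde v}2,\quad c=\frac{v-\tilde v}2,\qquad\beta=\frac{\sigma+\tilde\sigma}2,\quad\gamma=\frac{\sigma-\tilde\sigma}2 .
\]
The functions $b,c$ are non-zero, have only simple poles and vanish at infinity. The equation $J=\tilde J$ is equivalent to
\begin{equation}\label{hyper}
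(b-\beta)(c-\gamma)=\beta\gamma .
\end{equation}
Since $b$ and $c$ are not constant, $\beta\gamma\ne0$. Let $B$ and $C$ be the sets of poles of $b$ and $c$. By \eqref{hyper}, $C$ is the set of zeros of $b-\beta$, and these zeros are simple. The function $b-\beta$ is finite and non-zero at infinity. Hence $B\cap C=\emptyset$ and $|B|=|C|$. The function
\[
L=\frac{b'}{b-\beta}=-\frac{c'}{c-\gamma}
\]
has simple poles with residue $-1$ on $B$ and $+1$ on $C$, and no other poles. Moreover
\[
\sigma^2-\tilde\sigma^2=4\beta\gamma,\qquad v'^2-\tilde v'^2=4b'c'=-4\beta\gamma L^2 .
\]
So \eqref{four} implies that
\begin{equation}\label{simple}
\frac n2h'+J+\frac{n-1}4L^2\quad\text{has at most simple poles.}
\end{equation}

Let $a$ be a zero of $P_1P_2$, with multiplicity $m_j$ in $P_j$. Put $m=m_1+m_2$ and $k_a=m_1-m_2$, so that $\Res_ah=m/2$ and $\Res_av=k_a/2$. If $a\notin B\cup C$, then $v=b+c$ and $L$ are regular at $a$ while $h'$ has a double pole, against \eqref{simple}. Thus $a\in B\cup C$, and $k_a\neq0$. The coefficient of $(z-a)^{-2}$ in \eqref{simple} is $\frac14(-nm+k_a^2+n-1)$, whence
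\begin{equation}\label{arith}
n(m-1)=k_a^2-1 .
\end{equation}
Note that $|k_a|\le\min\{m,n\}$. If $m=1$, then $|k_a|=1$. If $m\ge2$, then $|k_a|\ge2$ and $n(|k_a|-1)\le k_a^2-1$, so $n\le|k_a|+1$. The value $|k_a|=n$ is impossible, since $n\geq 2$ does not divide $n^2-1$. So $|k_a|=n-1$, and \eqref{arith} gives $m=n-1$. In all cases
\[
|k_a|=m\in\{1,n-1\},
\]
and each $a$ is a zero of exactly one of $P_1,P_2$.

We claim that $|k_a|$ is constant on $B$ and constant on $C$. Since $B$ and $C$ are disjoint and $v=b+c$,
\[
b=\sum_{a\in B}\frac{k_a/2}{z-a},\qquad c=\sum_{a\in C}\frac{k_a/2}{z-a}.
\]
By \eqref{real},
\begin{equation}\label{mom}
\sum_Bk_a=\sum_Ck_a=0,\qquad\sum_Bak_a=2n\bar\beta,\qquad\sum_Cak_a=2n\bar\gamma .
\end{equation}
Let $N_B,N_C\ge1$ be the sums of the positive $k_a$ over $B$ and over $C$. Then $N_B+N_C=\deg P_1=n$. If all $|k_a|$ equal $1$, the claim holds. Otherwise $|k_a|=n-1$ for some $a$, say in $B$. Then $N_B\ge n-1$, so $N_C=1$ and $|B|=|C|=2$. The claim now follows from the first relation in \eqref{mom}.

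\medskip
\emph{Step 4: a sum of residues.} Let $K$ be the common value of $|k_a|$ on $B$. Near $a\in B$ write
\[
b=\frac{k_a}{2(z-a)}+b_a+O(z-a),\qquad L=-\frac1{z-a}+\frac{2(b_a-\beta)}{k_a}+O(z-a).
\]
Since $zb^2=O(z^{-3})$ at infinity, its residues have sum zero:
\[
\sum_B\Big(\frac{K^2}4+ak_ab_a\Big)=0 .
\]
We use this, together with $1/k_a=k_a/K^2$ and \eqref{mom}, to obtain
\[
\sum_{a\in B}\Res_a(zL^2)=\sum_B\Big(1-\frac{4ak_a(b_a-\beta)}{K^2}\Big)=2|B|+\frac{8n|\beta|^2}{K^2}>0 .
\]
Since $L^2=(c'/(c-\gamma))^2$, the same computation shows that the sum over $C$ is positive. But $L=O(z^{-3})$ at infinity, so the residues of $zL^2$ have sum zero. This contradiction proves the theorem.
\end{proof}

\section{Partners of generalized Hermite signals}

We can now prove the main result.

\begin{theorem}\label{main}
Let $f,g\in\cH$. The pair $(f,g)$ has a non-trivial partner in $L^2(\R)\times L^2(\R)$ if and only if $f$ and $g$ are Gaussians of different shapes.
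\end{theorem}

\begin{proof}
Let $(f',g')$ be a partner. By Proposition \ref{stay}, $f',g'\in\cH$. Let $\tau,\omega,\tau',\omega'$ be the shapes of $f,g,f',g'$, and let $u_f,u_g,u_{f'},u_{g'}$ be their centres. We have
\[
|V_{\pi(u')g}\,\pi(u)f(z)|=|V_gf(z-u+u')| .
\]
By Lemma \ref{struct}, $|V_gf|^2$ is therefore a polynomial times the Gaussian density with mean $u_f-u_g$ and covariance $\Sigma_\tau+\Sigma_\omega$. Such a representation is unique, so
\begin{equation}\label{sig}
u_f-u_g=u_{f'}-u_{g'},\qquad\Sigma_\tau+\Sigma_\omega=\Sigma_{\tau'}+\Sigma_{\omega'} .
\end{equation}
By the first identity, the pairs obtained by moving all four centres to the origin are again partners. It also shows that they are trivial partners exactly when the original pairs are. We may thus assume that all the centres vanish.

\smallskip
\emph{Case 1: $\tau=\omega$.} The four matrices in \eqref{sig} have the same determinant. The equality case of Minkowski's determinant inequality then gives $\tau'=\omega'=\tau$. By \eqref{cov}, after a dilation and multiplication by a chirp we may assume $\tau=i$. Write
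\[
f=P_1(\mathsf a^\dagger)\varphi,\quad\cI g=P_2(\mathsf a^\dagger)\varphi,\quad f'=Q_1(\mathsf a^\dagger)\varphi,\quad\cI g'=Q_2(\mathsf a^\dagger)\varphi .
\]
Lemma \ref{fock} gives \eqref{hyp} on the set $w=-\bar z$, and hence on $\C^2$. By Theorem \ref{alg}, either $f'\propto f$ and $g'\propto g$, or $f'\propto\cI g$ and $g'\propto\cI f$. The constants satisfy $|c_1c_2|=1$ by \eqref{moyal}.

\smallskip
\emph{Case 2: $\tau\ne\omega$, and $f,g$ are not both Gaussians.} Write $V_gf=\Pi e^\Phi$ and $V_{g'}f'=\Pi'e^{\Phi'}$ as in Lemma \ref{struct}. Let a bar on a polynomial denote conjugation of the coefficients. Then $\Pi\bar\Pi\propto\Pi'\bar\Pi'$, and this polynomial is not constant. Comparing top homogeneous parts, we see that one of $\tau',\omega'$ belongs to $\{\tau,\omega\}$. By \eqref{sig}, $\{\tau',\omega'\}=\{\tau,\omega\}$. Replacing $(f',g')$ by $(\cI g',\cI f')$ if necessary, we have $\tau'=\tau$ and $\omega'=\omega$, hence $\Phi'=\Phi$.

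The top part of any factor of $\Pi$ or $\Pi'$ is a product of the forms $\xi-\bar\omega x$ and $\xi-\tau x$. For $\bar\Pi$ and $\bar\Pi'$ the forms are $\xi-\omega x$ and $\xi-\bar\tau x$. These four forms are pairwise non-proportional. So $\Pi$ is coprime to $\bar\Pi'$ and $\Pi'$ is coprime to $\bar\Pi$, which gives $\Pi'\propto\Pi$. Thus $V_{g'}f'\propto V_gf$. The metaplectic operator that represents the STFT in \eqref{WA} is injective, so $f'\otimes\bar g'\propto f\otimes\bar g$. The partner is trivial.

\smallskip
\emph{Case 3: $f=\gamma_\tau$ and $g=\gamma_\omega$, up to constants, with $\tau\ne\omega$.} Put $\Sigma=\Sigma_\tau+\Sigma_\omega$. The matrices $S\in SL(2,\R)$ with $S\Sigma S^T=\Sigma$ form a circle group. For each of them $(\mu(S)f,\mu(S)g)$ is a partner, by \eqref{cov} and Lemma \ref{struct}. Trivial partners have the same set of shapes as $(f,g)$. If all these partners were trivial, then by connectedness the group would fix $\Sigma_\tau$ and $\Sigma_\omega$. Both would be multiples of $\Sigma$, and therefore $\tau=\omega$, a contradiction.
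\end{proof}

\begin{corollary}[Bueckner's conjecture]\label{bueckner}
Let $f\in\cH$, for instance $f(t)=p(t)e^{-\pi t^2}$ with any polynomial $p\ne0$. If $h\in L^2(\R)$ and $|Ah|=|Af|$, then $h$ has one of the forms \eqref{triv1}.
\end{corollary}
\begin{proof}
The pair $(h,h)$ is a partner of $(f,f)$, whose entries have the same shape. Apply Theorem \ref{main}. The constant has modulus one because $Af(0)=\|f\|_2^2$.
\end{proof}

For the general representations \eqref{WA} we obtain a dichotomy.

\begin{corollary}\label{meta}
Let $\cA$ be a $4\times4$ symplectic matrix, and let $f,g\in\cH$ be not both Gaussians.

(i) Assume that $W_\cA$ is shift-invertible. For $f',g'\in L^2(\R)$, the equality $|W_\cA(f',g')|=|W_\cA(f,g)|$ holds if and only if $(f',\delta_\cA g')$ is a trivial partner of $(f,\delta_\cA g)$.

(ii) Assume that $W_\cA$ is not shift-invertible. Then there is $f'\in L^2(\R)\setminus\cH$ with $|W_\cA(f',g)|=|W_\cA(f,g)|$.
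\end{corollary}
\begin{proof}
Item (i) follows from \eqref{CG} and Theorem \ref{main}, since $\delta_\cA$ preserves $\cH$ and the Gaussians.

For (ii), take $u\ne0$ with $E_\cA u=0$. Choose a metaplectic operator $U$ such that $U\pi(\lambda u)U^{-1}\propto\pi(0,\lambda)$ for all $\lambda\in\R$. Let $X$ be the self-adjoint operator for which $UXU^{-1}$ is multiplication by $t$. By \eqref{EA}, $\mu(\cA)(X\otimes I)\mu(\cA)^{-1}$ is multiplication by a real affine function $\ell$. The functional calculus gives
\[
W_\cA(m(X)f,g)=(m\circ\ell)\,W_\cA(f,g)
\]
for every bounded Borel function $m$. Take $m=\pm1$ with a single jump, at a point where $Uf\ne0$, and put $f'=m(X)f$. Then $Uf'=m\,Uf$ has a jump, so $f'\notin\cH$.
\end{proof}

We conclude with a consequence for arbitrary signals. Let $\mathbb S$ be the unit sphere of $L^2(\R)$.

\begin{theorem}\label{generic}
The pairs $(f,g)$ that have only trivial partners form a residual subset of $\mathbb S\times\mathbb S$. The signals $f$ that have only the partners \eqref{triv1} form a residual subset of $\mathbb S$.
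\end{theorem}
\begin{proof}
By \eqref{moyal}, partners of a pair in $\mathbb S\times\mathbb S$ can be normalized to lie in $\mathbb S\times\mathbb S$. The transformations \eqref{triv2} with $|c_1|=|c_2|=1$ act on this space by isometries. Their orbits are closed, because $\pi(u)f\to0$ weakly as $|u|\to\infty$. Let $\Omega_k$ be the set of pairs that have a partner at distance at least $1/k$ from their orbit. A pair outside $\bigcup_k\Omega_k$ has only trivial partners.

We show that $\Omega_k$ is closed. Let $(f_n,g_n)\in\Omega_k$ converge to $(f,g)$, and let $(f'_n,g'_n)$ be corresponding partners. By \eqref{moyal}, $|V_{g_n'}f_n'|^2\to|V_gf|^2$ in $L^1(\R^2)$. Let $X_n,Z_n$ be independent random variables with densities $|f_n'|^2$ and $|g_n'|^2$. By \eqref{marg}, the sequence $X_n-Z_n$ is tight. If $x_n$ is a median of $Z_n$, then
\[
\mathbb P(|X_n-x_n|>r)\le2\,\mathbb P(|X_n-Z_n|>r),\qquad r>0 .
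\]
Hence $X_n-x_n$ and $Z_n-x_n$ are tight. The same argument applies to the Fourier transforms. After a common time-frequency shift of $f_n'$ and $g_n'$, both sequences are therefore tight in time and in frequency. Such sequences in $\mathbb S$ are relatively compact in $L^2(\R)$ \cite{P}. Any limit point $(f',g')$ is a partner of $(f,g)$. The distance between orbits is continuous, so $(f',g')$ lies at distance at least $1/k$ from the orbit of $(f,g)$. Thus $(f,g)\in\Omega_k$.

By Theorem \ref{main}, $\Omega_k$ contains no pair of Hermite signals. Normalized pairs of this kind are dense in $\mathbb S\times\mathbb S$, and those of the form $(f,f)$ are dense in its diagonal. So $\Omega_k$ is nowhere dense, and its intersection with the diagonal is nowhere dense in the diagonal. Both statements follow.
\end{proof}

\begin{remark}
The second statement of Theorem \ref{generic} needs only a dense set of signals with trivial partners, so it can also be deduced from \cite{BGJ} by the same compactness argument. The first statement uses the result for independent signals and windows.
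\end{remark}

\end{document}
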